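\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\overline{V}}
\newcommand{\ehz}{c_{\mathrm{EHZ}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}

\title[Quermassintegrals and Symplectic Capacity]{Quermassintegrals and the\\ Ekeland--Hofer--Zehnder Capacity}
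\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Euclidean balls are shown to be the only maximizers of the Ekeland--Hofer--Zehnder capacity among convex bodies in $\R^{2n}$ of given $j$th intrinsic volume, provided that $1\le j\le \gamma n/\log n$, where $\gamma>0$ is an absolute constant. For centrally symmetric bodies, the same is proved for $1\le j\le n/15$. Previously, the corresponding sharp inequality was known only for $j=1$, where it is the mean width inequality of Artstein-Avidan and Ostrover. For $j=2n$ it is Viterbo's conjecture, which is false. In the other direction, the inequality is shown to fail for all $j\ge 23n/12$, and hence for the surface area when $n\ge12$. This answers two questions of Ahn and Kerman in all sufficiently high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A convex body $K$ in $\R^{2n}$, that is, a compact convex set with non-empty interior, has both a Euclidean and a symplectic size. The basic Euclidean measurements are the intrinsic volumes $V_j(K)$ or, equivalently, the \emph{quermassintegrals} $W_{2n-j}(K)$. Up to constant factors, they include the mean width ($j=1$), the surface area ($j=2n-1$), and the volume ($j=2n$). Throughout, $n\ge2$, $B$ is the Euclidean unit ball of $\R^{2n}$, and $\V_j(K)=V_j(K)/V_j(B)$. With this normalization, Steiner's formula takes the form
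\begin{equation}\label{eq:steiner}
\V_{2n}(tK+(1-t)B)=\sum_{k=0}^{2n}\binom{2n}{k}t^k(1-t)^{2n-k}\,\V_k(K),\qquad 0\le t\le1,
\end{equation}
and the Alexandrov--Fenchel inequality yields the chain (see, e.g., \cite[Ch.~7]{Schneider})
\begin{equation}\label{eq:chain}
\V_1(K)\ge \V_2(K)^{1/2}\ge\dots\ge \V_{2n}(K)^{1/(2n)}.
\end{equation}

On the symplectic side, a central invariant is the \emph{Ekeland--Hofer--Zehnder capacity} $\ehz(K)$. For smooth $K$, it is the least action of a closed characteristic on the boundary of $K$, and it extends continuously to all convex bodies (see, e.g., \cite{HZ}). Since $\ehz(rB)=\pi r^2$, balls maximize the capacity at given $j$th intrinsic volume precisely if
\begin{equation}\label{eq:main}
\ehz(K)\le\pi\,\V_j(K)^{2/j}
\end{equation}
for all $K$. By \eqref{eq:chain}, this inequality becomes stronger as $j$ increases.

The strongest case, $j=2n$, was conjectured by Viterbo \cite{Viterbo}. It holds up to an absolute constant by a theorem of Artstein-Avidan, Milman, and Ostrover \cite{AMO}, and it holds for smooth bodies close to a ball \cite{ABHS,AB}. However, Haim-Kislev and Ostrover \cite{HKO} disproved it for every $n\ge2$. Its restriction to centrally symmetric bodies, which implies the symmetric Mahler inequality \cite{AKO}, is open; see \cite{TZ} for the recently obtained case of Lagrangian products. The weakest case of \eqref{eq:main}, $j=1$, is a theorem of Artstein-Avidan and Ostrover \cite{AO} from 2008.

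In view of these two extremes, Ahn and Kerman \cite[Sec.~2]{AK} asked whether there is any $j\in\{2,\dots,2n-1\}$ for which \eqref{eq:main} holds for all convex bodies. They also asked whether it holds even for the surface area. In this article, we show that in high dimensions the first question has a positive answer, for almost linearly many $j$, and that the second one has a negative answer.

Ahn and Kerman gave a new proof of the case $j=1$ by applying the local result of \cite{AB} and Steiner's formula to $B+tK$, for smooth $K$ and $t$ below a threshold depending on $K$. We also pass through these parallel bodies. To reach the higher coefficients of \eqref{eq:steiner}, however, a range of $t$ is needed which is independent of the regularity of $K$ and much longer than $1/n$. Our first result provides it. We write $\K^{2n}$ for the set of convex bodies in $\R^{2n}$.

\begin{propintro}\label{prop:A}
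There is an absolute constant $\gamma_0>0$ such that every $K\in\K^{2n}$ with $\ehz(K)=\pi$ satisfies
\begin{equation}\label{eq:parallel}
V_{2n}(tK+(1-t)B)\ge V_{2n}(B)
\end{equation}
for $0\le t\le\gamma_0/\log(2n+\diam K)$. If $K$ is centrally symmetric, then \eqref{eq:parallel} holds for $0\le t\le 1/8$.
\end{propintro}

The proof begins with a consequence of Clarke's dual action principle: every Hopf circle of the unit sphere has a translate which is, in quadratic mean, within distance $3/4$ of $K/4$. If $K$ is origin-symmetric, no translation is needed, and \eqref{eq:parallel} follows by averaging over all circles and Jensen's inequality. In general, the translation depends on the circle, and most of the work goes into replacing it by a constant. This is possible because a vector field which is constant along Hopf circles can be close to a gradient only if it is close to a constant.

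Combining Proposition~\ref{prop:A} with the log-concavity of the quermassintegrals, we obtain our main result.

\begin{thmintro}\label{thm:B}
There is an absolute constant $\gamma>0$ with the following property. Suppose that $K\in\K^{2n}$ and $1\le j\le\gamma n/\log n$, or that $K\in\K^{2n}$ is centrally symmetric and $1\le j\le n/15$. Then
\[
\ehz(K)\le\pi\left(\frac{V_j(K)}{V_j(B)}\right)^{2/j},
\]
with equality if and only if $K$ is a Euclidean ball.
\end{thmintro}

In particular, the isoperimetric problem of any fixed order is solved in high dimensions. Already the case $j=2$ answers the first question of Ahn and Kerman for large $n$.

\begin{corintro}\label{cor:C}
For every $j\ge1$ there exists $n_0$ such that, for all $n\ge n_0$, the maximizers of $\ehz(K)^{j/2}/V_j(K)$ on $\K^{2n}$ are precisely the Euclidean balls.
\end{corintro}

Our last result shows that a positive proportion of the indices has to be excluded in Theorem~\ref{thm:B}. It is a short consequence of the construction in \cite{HKO}.

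\begin{thmintro}\label{thm:D}
For every $n\ge2$ there exists $K\in\K^{2n}$ which violates \eqref{eq:main} for all $j$ with $23n/12\le j\le 2n$. In particular, if $n\ge12$, then Euclidean balls do not maximize $\ehz$ among convex bodies of given surface area.
\end{thmintro}

Thus, the largest index $j(n)$ for which \eqref{eq:main} holds on all of $\K^{2n}$ satisfies
\[
\lfloor\gamma n/\log n\rfloor\le j(n)<23n/12.
\]
We do not know whether the logarithm is necessary. Moreover, the constant $\gamma$ produced by our proof is very small, so that both questions of Ahn and Kerman remain open in low dimensions, for instance in $\R^4$.

\section{Background material on Convex Bodies and Capacities}

Here we fix notation and collect the known results used in the proof of Theorem~\ref{thm:B}. All facts on mixed volumes can be found in \cite[Chs.~5 and 7]{Schneider}.

We put $N=2n$ and identify $\R^N$ with $\CC^n$. The real inner product is denoted by $\pair{\cdot}{\cdot}$, the unit sphere by $\Sp$, its uniform probability measure by $\sigma$, and the norm of $L^2(\sigma)$ by $\|\cdot\|$. Integrals over $\T=\R/2\pi\mathbb{Z}$ are taken with respect to the invariant \emph{probability} measure. We write $h(K,v)=\max_{x\in K}\pair{x}{v}$ for the support function of $K$, $K|E$ for its orthogonal projection to a subspace $E$, and $\kappa_m$ for the volume of the $m$-dimensional unit ball $B^m$. Then $V_j(B^m)=\binom mj\kappa_m/\kappa_{m-j}$.

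The number $\kappa_N\V_k(K)$ is the mixed volume of $k$ copies of $K$ and $N-k$ copies of $B$. By the Alexandrov--Fenchel inequality, the sequence $\V_k(K)$ is log-concave. As $\V_0(K)=1$, it follows that for $1\le j\le N-1$ and $q=\V_{j+1}(K)/\V_j(K)$,
\begin{equation}\label{eq:logconc}
q\le\V_j(K)^{1/j}\qquad\text{and}\qquad \V_k(K)\le \V_j(K)\,q^{k-j},\quad 0\le k\le N.
\end{equation}
Moreover, $\V_1(K)^2=\V_2(K)$ holds only if $K$ is a Euclidean ball.

Suppose that $K$ contains a segment of length $l$ parallel to $u\in\Sp$, and let $E\subseteq u^\perp$ be a subspace. Replacing one copy of $K$ in the mixed volume by this segment, and using that orthogonal projections do not increase intrinsic volumes, we obtain
\begin{equation}\label{eq:segment}
V_j(K)\ge\frac lj\,V_{j-1}(K|u^\perp)\ge\frac lj\,V_{j-1}(K|E).
\end{equation}

Next, let $v\in L^2(\T,\CC^n)$ have mean zero and write $v(\theta)=\sum_{k\ne0}v_ke^{ik\theta}$. Then $v$ is the velocity of a closed curve of action $\pi\mathcal A(v)$, where
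\[
\mathcal A(v)=\sum_{k\neq0}\frac{|v_k|^2}{k}.
\]
We use Clarke's dual action principle \cite{Clarke} in the following form.

\begin{thm}[{\cite[Prop.~2.1]{AO}}]\label{thm:clarke}
For every $K\in\K^{2n}$,
\[
\sqrt{\ehz(K)/\pi}=\inf_v\ \mathcal A(v)^{-1/2}\int_\T h(K,v(\theta))\,d\theta,
\]
where the infimum is over all $v\in L^2(\T,\CC^n)$ with mean zero and $\mathcal A(v)>0$.
\end{thm}

In \cite{AO} this is stated for smooth bodies. The general case follows by approximation, as both sides are monotone, homogeneous, and translation invariant. Restricting the infimum to functions with values in a complex subspace $E\neq\{0\}$ shows that
\begin{equation}\label{eq:proj}
\ehz(K|E)\ge\ehz(K).
\end{equation}
We also need Viterbo's inequality up to a constant.

\begin{thm}[\cite{AMO}]\label{thm:AMO}
There is an absolute constant $0<b<1$ such that $\V_N(K)\ge b^N$ for every $K\in\K^{2n}$ with $\ehz(K)=\pi$.
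\end{thm}

Finally, we recall the complex Hermite polynomials $H_{\mu,\nu}$, indexed by pairs of multi-indices (see \cite{Ito}). They form an orthogonal basis of $L^2(\CC^n,\pi^{-n}e^{-|z|^2}dz)$, the squared norm of $H_{\mu,\nu}$ is $\mu!\,\nu!$, and
\begin{equation}\label{eq:hermite}
\overline{H_{\mu,\nu}}=H_{\nu,\mu},\qquad
H_{\mu,\nu}(e^{i\theta}z)=e^{i(|\mu|-|\nu|)\theta}H_{\mu,\nu}(z),\qquad
\partial_{\bar z_m}H_{\mu,\nu}=\nu_mH_{\mu,\nu-e_m}.
\end{equation}

\section{Proof of Proposition~\ref{prop:A}}

We first reduce \eqref{eq:parallel} to an estimate for the distance from the unit sphere to $tK$, and prove this estimate for each Hopf circle separately, up to a translation. We then establish two bounds for the oscillation of such translations, which allow us to remove them at the end of the section.

\begin{lem}\label{lem:volume}
Let $K\in\K^{2n}$ and $0<t<1$. If $\int_\Sp\dist(x,tK)^2\,d\sigma(x)\le(1-t)^2$, then
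\[
V_N\big(\tfrac t2K+(1-\tfrac t2)B\big)\ge V_N(B).
\]
\end{lem}

\begin{proof}
Put $d(x)=\dist(x,tK)$ and $L=\frac t2K+(1-\frac t2)B$. Since $d$ is convex, $d(0)\le\int_\Sp d\,d\sigma\le1-t$. Hence, $0\in L$ and $d\le2-t$ on $\Sp$. For $x\in\Sp$, it follows that
\[
\frac{3-t-d(x)}2\,x=\frac x2+\frac{2-t-d(x)}2\,x\in\frac t2K+\frac{d(x)}2B+\frac{2-t-d(x)}2B=L.
\]
The radial function of $L$ therefore has mean at least $1$. Polar coordinates and Jensen's inequality yield the claim.
\end{proof}

Let $\I$ be the space of bounded Borel maps $p:\Sp\to\CC^n$ such that $p(e^{i\theta}x)=p(x)$ for all $\theta$ and $x$. We regard points of $\CC^n$ as constant elements of $\I$ and put
\[
\sd(p)=\Big\|p-\int_\Sp p\,d\sigma\Big\|=\min_{z\in\CC^n}\|p-z\|.
\]
Every $p\in\I$ is even, so that $\int_\Sp\pair{p(x)}{x}\,d\sigma(x)=0$.

For the rest of this section, fix $K\in\K^{2n}$ with $\ehz(K)=\pi$. For $0<t\le1/4$ and $X\in\CC^n$, let
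\begin{equation}\label{eq:Phi}
\Phi_t(X)=\frac{\dist(X,tK)^2}{2(1-t)}=\max_{v\in\CC^n}\Big(\pair Xv-t\,h(K,v)-\frac{1-t}2|v|^2\Big).
\end{equation}
We use the standard properties of such envelopes (see \cite{Moreau}). The function $\Phi_t$ is convex and of class $C^1$. The maximum in \eqref{eq:Phi} is attained at $v=\nabla\Phi_t(X)=(X-\Pi_tX)/(1-t)$, where $\Pi_t$ is the nearest point map of $tK$, and
\begin{equation}\label{eq:coco}
\pair{\nabla\Phi_t(X)-\nabla\Phi_t(X')}{X-X'}\ge(1-t)\,|\nabla\Phi_t(X)-\nabla\Phi_t(X')|^2.
\end{equation}
For $p\in\I$, define
\[
G_t(p)=\frac{1-t}{2t}-\frac1t\int_\Sp\Phi_t(x+tp(x))\,d\sigma(x),\qquad U(t)=\max_{z\in\CC^n}G_t(z),
\]
and
\[
y_{t,p}(x)=\nabla\Phi_t(x+tp(x)),\qquad D_t(p)=\|y_{t,p}-\mathrm{id}\|.
\]
Since $\Phi_t$ is coercive, the maximum defining $U(t)$ is attained at some $z_t\in\CC^n$, and then $\int_\Sp y_{t,z_t}\,d\sigma=0$. Note that $U(t)\ge0$ means that $K-z_t$ satisfies the assumption of Lemma~\ref{lem:volume}. Our task is therefore to show that $U(t)\geq0$ for suitable $t$.

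\begin{lem}\label{lem:basic}
Let $0<t\le1/4$ and $p\in\I$.
\begin{enumerate}
\item[(a)] $G_t(p)$ and $U(t)$ are non-increasing in $t$, and $U(t)$ is a concave function of $1/t$.
\item[(b)] $D_t(p)^2\le6t\,(G_{t/2}(p)-G_t(p))$. In particular, $D_t(z_t)^2\le6t\,(U(t/2)-U(t))$.
\item[(c)] $G_t(p)+\frac3{8t}\|y_{t,p}-y_{t,z_t}\|^2\le U(t)+\sd(p)\,D_t(z_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Phi}, $G_t(p)$ is the minimum over $y\in L^2(\sigma,\CC^n)$ of
\[
F_{t,p}(y)=\int_\Sp\Big(h(K,y(x))-\frac{|y(x)|^2+1}2-\pair{p(x)}{y(x)-x}+\frac{|y(x)-x|^2}{2t}\Big)d\sigma(x),
\]
and the minimizer is $y_{t,p}$. For fixed $y$, this expression is non-increasing in $t$ and affine in $(1/t,p)$. Thus, $G_t(p)$ is non-increasing in $t$ and jointly concave in $(1/t,p)$, which gives (a).

The functional $F_{t,p}(y)-\frac{1-t}{2t}\|y\|^2$ is convex. Consequently,
\begin{equation}\label{eq:strong}
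G_t(p)+\frac3{8t}\|y-y_{t,p}\|^2\le F_{t,p}(y).
\end{equation}
For $y=y_{t/2,p}$, the right-hand side equals $G_{t/2}(p)-\frac1{2t}D_{t/2}(p)^2$. Hence,
\[
G_{t/2}(p)-G_t(p)\ge\frac3{8t}\big(\|y_{t/2,p}-y_{t,p}\|^2+D_{t/2}(p)^2\big)\ge\frac3{16t}D_t(p)^2,
\]
which implies (b). For $y=y_{t,z_t}$, the right-hand side of \eqref{eq:strong} equals
\[
U(t)-\int_\Sp\pair{p(x)-z_t}{y_{t,z_t}(x)-x}\,d\sigma(x).
\]
As $y_{t,z_t}-\mathrm{id}$ has mean zero, (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

To interpolate between arbitrary and constant translations, we define for $\lambda>0$,
\[
M(t,\lambda)=\sup_{p\in\I}\Big(G_t(p)-\frac\lambda2\sd(p)^2\Big).
\]

\begin{lem}\label{lem:lipschitz}
The supremum defining $M(t,\lambda)$ is attained by some $p\in\I$ with Lipschitz constant at most $(t\lambda)^{-1/2}$.
\end{lem}

\begin{proof}
Put $J_t(x,q)=\frac1t\int_\T\Phi_t(e^{i\theta}x+tq)\,d\theta$. By the invariance of $\sigma$,
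\[
G_t(p)=\frac{1-t}{2t}-\int_\Sp J_t(x,p(x))\,d\sigma(x),\qquad p\in\I.
\]
For $z\in\CC^n$, let $p_z(x)$ be the unique minimizer of $q\mapsto J_t(x,q)+\frac\lambda2|q-z|^2$. Then $p_z(e^{i\theta}x)=p_z(x)$ and
\[
\lambda(p_z(x)-z)=-\int_\T\nabla\Phi_t(e^{i\theta}x+tp_z(x))\,d\theta.
\]
Given $x,x'\in\Sp$, let $Y(\theta)$ be the difference of the integrands for $x$ and $x'$. Integrating \eqref{eq:coco} over $\T$ yields
\[
t\lambda\,|p_z(x)-p_z(x')|^2\le\int_\T\Big(|Y|\,|x-x'|-\frac34|Y|^2\Big)d\theta\le|x-x'|^2.
\]
Thus, $p_z$ belongs to $\I$ and has the required Lipschitz constant. The minimal value $J_t(x,p_z(x))+\frac\lambda2|p_z(x)-z|^2$ is continuous in $(x,z)$ and tends to infinity as $|z|\to\infty$, uniformly in $x$. We can therefore choose $z$ minimizing its integral over $\Sp$. Since $\sd(p)=\min_z\|p-z\|$, the corresponding $p_z$ attains $M(t,\lambda)$.
\end{proof}

The next lemma is the only place in this section where the capacity is used.

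\begin{lem}\label{lem:circles}
There exists $p^*\in\I$ such that $G_{1/4}(p^*)\ge0$ and $\dist(p^*(x),K)\le3$ for all $x\in\Sp$. If $K=-K$, then one can take $p^*=0$.
\end{lem}

\begin{proof}
Let $p^*(x)$ be the minimizer of least norm of the coercive convex function $J_{1/4}(x,\cdot)$. The map $p^*$ is constant on Hopf circles. It is Borel, being the pointwise limit as $\lambda\to0$ of the continuous maps $p_z$ from the previous proof, with $z=0$ and $t=1/4$. If $K=-K$, then $J_{1/4}(x,\cdot)$ is even and $p^*=0$.

Fix $x\in\Sp$ and put
\[
X(\theta)=e^{i\theta}x+\tfrac14p^*(x),\qquad v=X-\Pi_{1/4}X,\qquad d=\Big(\int_\T|v|^2\,d\theta\Big)^{1/2}.
\]
We claim that $d\le3/4$. By the minimality of $p^*(x)$, the function $v$ has mean zero. Since $v$ is an outer normal vector of $K/4$ at $\Pi_{1/4}X$ (or zero), we have $\frac14h(K,v)=\pair Xv-|v|^2$. Hence,
\begin{equation}\label{eq:circle}
\frac14\int_\T h(K,v)\,d\theta=\pair x{v_1}-d^2,
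\end{equation}
and the left-hand side is non-negative by Jensen's inequality.

Suppose that $d>3/4$. Then $\pair x{v_1}=sd$ for some $s\in[d,1]$, and
\[
\mathcal A(v)\ge2|v_1|^2-d^2\ge(2s^2-1)\,d^2>0.
\]
Theorem~\ref{thm:clarke} and \eqref{eq:circle} now give $d\le s-\frac14\sqrt{2s^2-1}$. The right-hand side is convex in $s\in[1/\sqrt2,1]$ and takes the values $1/\sqrt2$ and $3/4$ at the endpoints. This contradicts $d>3/4$ and proves the claim.

Averaging $d^2\le9/16$ over $x\in\Sp$ yields $G_{1/4}(p^*)\ge0$. Finally, by the convexity of the distance function, $\dist(\frac14p^*(x),\frac14K)\le d\le\frac34$.
\end{proof}

We now show that elements of $\I$ which are close to a gradient are close to a constant. The argument is a Gaussian version of the classical identity $\|\partial f\|_2=\|\bar\partial f\|_2$ behind the Beurling transform. We write $\nabla_\Sp$ for the spherical gradient and $a^\top(x)=a(x)-\pair{a(x)}xx$.

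\begin{lem}\label{lem:gradient}
If $a\in\I$ and $g:\Sp\to\R$ is Lipschitz, then $\sd(a)\le\sqrt6\,\|\nabla_\Sp g-a^\top\|$.
\end{lem}

\begin{proof}
Since $a^\top$ is even, replacing $g$ by its odd part does not increase the right-hand side. So let $g$ be odd, and put $w=\nabla_\Sp g-a^\top$ and $u(x)=g(x)-\pair{a(x)}x$. The function $u$ is odd and therefore has mean zero on each Hopf circle. As $a$ is constant on these circles, the derivative of $u$ along them is $\pair{w(x)}{ix}$ almost everywhere. Wirtinger's inequality thus gives $\|u\|\le\|w\|$.

Extend $g$ and $a$ to $\CC^n\setminus\{0\}$ so that they are positively homogeneous of degree one and zero, respectively. On $\Sp$ we have $\nabla g(x)-a(x)=w(x)+u(x)x$, whence
\begin{equation}\label{eq:fullgrad}
\|\nabla g-a\|\le\sqrt2\,\|w\|.
\end{equation}
For functions homogeneous of degree zero, means and $L^2$ norms with respect to $\sigma$ agree with those with respect to the Gaussian measure. Let $\beta_{k,l}$ be the squared Gaussian norm of the component of $g$ in the span of the $H_{\mu,\nu}$ with $|\mu|=k$ and $|\nu|=l$. Since $g$ is real, $\beta_{k,l}=\beta_{l,k}$. Since $g$ is Lipschitz, its Hermite expansion can be differentiated termwise.

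Let $Pf(z)=\int_\T f(e^{i\theta}z)\,d\theta$, which is an orthogonal projection. By \eqref{eq:hermite}, the components of $g$ make mutually orthogonal contributions to $\nabla g=2(\partial_{\bar z_1}g,\dots,\partial_{\bar z_n}g)$, of squared norms $4l\beta_{k,l}$. Such a contribution is fixed by $P$ if $l=k+1$ and annihilated by $P$ otherwise. The mean of $\nabla g$ is the contribution of $(k,l)=(0,1)$. Therefore,
\[
\sd(P\nabla g)^2=4\sum_{k\ge1}(k+1)\beta_{k,k+1}\le8\sum_{k\ge1}k\,\beta_{k+1,k}\le2\,\|(I-P)\nabla g\|^2.
\]
As $Pa=a$, we obtain
\[
\sd(a)\le\|P(\nabla g-a)\|+\sqrt2\,\|(I-P)(\nabla g-a)\|\le\sqrt3\,\|\nabla g-a\|,
\]
and \eqref{eq:fullgrad} completes the proof.
\end{proof}

The first of the following two estimates is independent of the dimension. The second one is not, but it requires no regularity.

\begin{lem}\label{lem:osc}
Let $0<t\le1/4$ and $p\in\I$.
\begin{enumerate}
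\item[(a)] If $tp$ has Lipschitz constant at most $\ell$, then $t\sd(p)\le3(1+\ell)\,D_t(p)$.
\item[(b)] If $z\in\CC^n$ and $t|p-z|\le A$ on $\Sp$, then $t\sd(p)\le64N(1+A)\,(D_t(p)+D_t(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $a=tp$ and $g(x)=\pair{a(x)}x-\Phi_t(x+a(x))$. This function is Lipschitz on $\Sp$. For almost every $x\in\Sp$ and all $\xi\in x^\perp$, the chain rule gives
\[
\pair{\nabla_\Sp g(x)}\xi=\pair{a(x)}\xi-\pair{y_{t,p}(x)-x}{\xi+da_x(\xi)}.
\]
Thus, $\|\nabla_\Sp g-a^\top\|\le(1+\ell)D_t(p)$, and Lemma~\ref{lem:gradient} applies.

For (b), let $a=t(p-z)$. Given $x\in\Sp$ and a unit vector $\xi\in x^\perp$, put $x_r=x\cos r+\xi\sin r$ and
\[
\eta_r=(y_{t,z}(x_r)-x_r)-(y_{t,p}(x)-x),\qquad m(x,\xi)=\sup_{T>0}\frac1T\int_0^T|\eta_r|\,dr.
\]
The geodesic flow preserves the uniform probability measure on the set of pairs $(x,\xi)$. By the dominated ergodic theorem (see, e.g., \cite[Ch.~1]{Krengel}), the $L^2$ norm of $m$ with respect to this measure is at most $2D_t(z)+D_t(p)$.

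Applying \eqref{eq:coco} to the points $x_r+tz$ and $x+tp(x)$, we obtain
\[
\pair{x_r-x+\eta_r}{x_r-x-a(x)}\ge0.
\]
Since $|x_r-x|\le r$ and $|x_r-x-r\xi|\le r^2/2$ for all $r\ge0$, this implies
\[
r\pair{a(x)}\xi\le(|a(x)|+r)\,|\eta_r|+(1+A/2)\,r^2.
\]
Integrating over $r\in[0,T]$ and dividing by $T^2/2$ yields
\[
\pair{a(x)}\xi\le\frac{2|a(x)|\,m}T+2m+\frac{(2+A)\,T}3.
\]
Choose $T=8\sqrt N\,m(x,\xi)$, or let $T\to0$ if $m(x,\xi)=0$. Then
\begin{equation}\label{eq:pointwise}
\max\{\pair{a(x)}\xi,0\}\le\frac{|a(x)|}{4\sqrt N}+8\sqrt N(1+A)\,m(x,\xi).
\end{equation}
As $\int_\T\pair{a(x)}{e^{i\theta}x}^2d\theta\le|a(x)|^2/2$, we have $\|a^\top\|^2\ge\|a\|^2/2$. The squared $L^2$ norm of the left-hand side of \eqref{eq:pointwise} is therefore $\|a^\top\|^2/(2(N-1))\ge\|a\|^2/(4N)$. Taking $L^2$ norms in \eqref{eq:pointwise}, we conclude that
\[
t\sd(p)\le\|a\|\le32N(1+A)\,(2D_t(z)+D_t(p)).\qedhere
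\]
\end{proof}

With these estimates, we can pass from $p^*$ to a constant translation.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
If $K$ is centrally symmetric, we may assume that $K=-K$. Then $U(1/4)\ge0$ by Lemma~\ref{lem:circles}, and the assertion follows from Lemmas~\ref{lem:basic}(a) and~\ref{lem:volume}.

In the general case, put
\[
\Lambda=\log(N+\diam K)>1,\qquad\varepsilon=2^{-L},\qquad\delta=\frac\varepsilon{2\Lambda},
\]
where $L\ge3$ is an integer. Below, $C$, $C_1$, and $C_2$ denote positive absolute constants which do not depend on $L$, and the value of $C$ may change from line to line. We show that $U(\delta)\ge0$ if $L$ is a sufficiently large absolute constant. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:volume}, this proves the proposition with $\gamma_0=\varepsilon/4$.

Assume that $U(\delta)<0$, and let $Q=-U(\varepsilon)$. Then $Q>0$, since $U$ is non-increasing.

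\medskip
\noindent\emph{Step 1: An a priori bound.} Let $0<t\le\varepsilon$ and $R(t)=(t+4\delta)Q$. We claim that
\begin{equation}\label{eq:R}
t\,(U(t/2)+Q)\le R(t).
\end{equation}
If $t/2\ge\delta$, this holds because $U(t/2)<0$. If $t/2<\delta$, then the concavity in Lemma~\ref{lem:basic}(a) and $\delta\le\varepsilon/2$ give
\[
U(t/2)-U(\varepsilon)\le\frac{2/t-1/\varepsilon}{1/\delta-1/\varepsilon}\,(U(\delta)-U(\varepsilon))\le\frac{4\delta Q}t,
\]
which proves \eqref{eq:R}. Since $-Q\le U(t)\le U(t/2)$, it follows from \eqref{eq:R} and Lemma~\ref{lem:basic}(b) that
\begin{equation}\label{eq:R2}
t\,(U(t)+Q)\le R(t)\qquad\text{and}\qquad D_t(z_t)^2\le6R(t).
\end{equation}

Now suppose that $p\in\I$ and $\beta\ge1$ satisfy
\begin{equation}\label{eq:hyp}
G_{1/4}(p)\ge-Q\qquad\text{and}\qquad t\sd(p)\le\beta\,(D_t(p)+D_t(z_t)).
\end{equation}
Write $s=t\sd(p)$ and $R=R(t)$. As $G_t(p)\ge-Q$, Lemma~\ref{lem:basic}(c) and \eqref{eq:R2} yield $\|y_{t,p}-y_{t,z_t}\|^2\le\frac83(R+s\sqrt{6R})$. Hence,
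\[
s\le\beta\big(2D_t(z_t)+\|y_{t,p}-y_{t,z_t}\|\big)\le\beta\big(7R^{1/2}+3s^{1/2}R^{1/4}\big)\le\frac s2+\frac{23}2\beta^2R^{1/2}.
\]
Thus, \eqref{eq:hyp} implies
\begin{equation}\label{eq:apriori}
t^2\sd(p)^2\le23^2\beta^4R(t).
\end{equation}

\medskip
\noindent\emph{Step 2: Increasing $\lambda$.} By Jensen's inequality, and by comparing $z_\varepsilon$ with a point of $K$,
\[
\dist(\varepsilon z_\varepsilon,\varepsilon K)^2\le\int_\Sp\dist(x+\varepsilon z_\varepsilon,\varepsilon K)^2\,d\sigma(x)\le1.
\]
The map $p^*$ from Lemma~\ref{lem:circles} therefore satisfies $\varepsilon|p^*-z_\varepsilon|\le2+\diam K$. By Lemma~\ref{lem:osc}(b), \eqref{eq:hyp} holds for $p=p^*$, $t=\varepsilon$, and $\beta=64e^{2\Lambda}$. Since $R(\varepsilon)\le3\varepsilon Q$, we infer from \eqref{eq:apriori} that $\varepsilon\sd(p^*)^2\le Ce^{8\Lambda}Q$.

For $k\ge0$, put $t_k=2^{-k}\varepsilon$ and $M_k=M(1/4,4t_k^2)$. Testing with $p^*$ gives $M_k\ge-C4^{-k}e^{8\Lambda}Q$. Consequently, there is an integer $1\le k_0\le C\Lambda$ such that
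\begin{equation}\label{eq:start}
M_{k_0}\ge-Q/8.
\end{equation}

Let $p_k$ be the maximizer for $M_k$ given by Lemma~\ref{lem:lipschitz}, so that $t_kp_k$ is $1$-Lipschitz. Suppose that $M_k\ge-Q$. Then, by Lemma~\ref{lem:osc}(a), \eqref{eq:hyp} holds for $p=p_k$, $t=t_k$, and $\beta=6$. With $C_1=23^2\cdot6^4$, we obtain
\begin{equation}\label{eq:pk}
t_k^2\sd(p_k)^2\le C_1R(t_k).
\end{equation}
If, in addition, $k\ge1$, then testing $M_{k-1}$ with $p_k$ gives
\[
M_{k-1}\ge M_k-6t_k^2\sd(p_k)^2\ge M_k-6C_1R(t_k).
\]
By the choice of $\delta$,
\[
6C_1\sum_{k=1}^{k_0}R(t_k)\le6C_1(\varepsilon+4k_0\delta)\,Q\le C\varepsilon Q,
\]
which is at most $Q/8$ if $L$ is large enough. Starting from \eqref{eq:start}, downward induction now shows that $M_k\ge-Q/4$ for $0\le k\le k_0$. In particular, $G_{1/4}(p_0)\ge-Q/4$ and, by \eqref{eq:pk}, $\varepsilon\sd(p_0)^2\le3C_1Q$. Hence,
\begin{equation}\label{eq:lambda}
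M(1/4,\lambda)\ge-\frac Q2\qquad\text{for}\qquad\lambda=\frac\varepsilon{6C_1}.
\end{equation}

\medskip
\noindent\emph{Step 3: Decreasing $t$.} Keep this value of $\lambda$. Let $\varepsilon\le t\le1/4$, and let $p$ be the maximizer for $M(t,\lambda)$ given by Lemma~\ref{lem:lipschitz}. By \eqref{eq:lambda}, parts (a) and (c) of Lemma~\ref{lem:basic}, and \eqref{eq:R2},
\[
-\frac Q2\le M(t,\lambda)\le G_\varepsilon(p)-\frac\lambda2\sd(p)^2\le-Q+\sd(p)\sqrt{18\varepsilon Q}-\frac\lambda2\sd(p)^2.
\]
This has two consequences, namely
\begin{equation}\label{eq:two}
\sd(p)^2\ge\frac Q{72\varepsilon}\qquad\text{and}\qquad M(t,\lambda)\le\frac{9\varepsilon Q}\lambda=54C_1Q.
\end{equation}
The Lipschitz constant of $tp$ is at most $\sqrt{t/\lambda}$, and $t/\lambda\ge1$. Lemma~\ref{lem:osc}(a) thus gives $t\sd(p)\le6\sqrt{t/\lambda}\,D_t(p)$. Together with Lemma~\ref{lem:basic}(b) and \eqref{eq:two}, this yields
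\[
M(t/2,\lambda)-M(t,\lambda)\ge G_{t/2}(p)-G_t(p)\ge\frac{D_t(p)^2}{6t}\ge\frac{\lambda\sd(p)^2}{216}\ge\frac Q{C_2},
\]
where $C_2=216\cdot72\cdot6\,C_1$. Summing over $t=2^{-2},\dots,2^{-(L-1)}$ and using \eqref{eq:lambda} and \eqref{eq:two}, we arrive at
\[
(L-2)\frac Q{C_2}\le M(\varepsilon,\lambda)-M(1/4,\lambda)\le(54C_1+1)\,Q.
\]
Since $Q>0$, this is a contradiction when $L$ is large enough. Hence, $U(\delta)\ge0$.
\end{proof}

\begin{rem}
The logarithm in Proposition~\ref{prop:A} is caused only by the number $k_0$ of scales in Step~2, that is, by the factor $N(1+A)$ in Lemma~\ref{lem:osc}(b).
\end{rem}

\section{Proof of Theorem~\ref{thm:B}}

By \eqref{eq:steiner}, inequality \eqref{eq:parallel} is a lower bound for a binomial average of the numbers $\V_k(K)$. We first show how log-concavity turns it into information on a single one of them. To apply this to arbitrary bodies, we then bound the diameter by induction on $j$.

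\begin{lem}\label{lem:single}
Suppose that $K\in\K^{2n}$ satisfies \eqref{eq:parallel} for some $0<t<1$. Let $1\le j\le N-1$ and $0<\rho<1$ be such that
\begin{equation}\label{eq:rho}
(1-t+t\rho)^N<\rho^j.
\end{equation}
If $\V_j(K)\le1$ and $\V_{j+1}(K)\ge\rho\,\V_j(K)$, then $K$ is a translate of $B$.
\end{lem}

\begin{proof}
By \eqref{eq:logconc}, the quotient $q=\V_{j+1}(K)/\V_j(K)$ lies in $[\rho,1]$. Moreover, by \eqref{eq:parallel}, \eqref{eq:steiner}, and \eqref{eq:logconc},
\[
1\le\V_j(K)\,q^{-j}(1-t+tq)^N.
\]
The function $s\mapsto e^{-js}(1-t+te^s)^N$ is convex. It equals $1$ at $s=0$ and is less than $1$ at $s=\log\rho$, so it is less than $1$ on $[\log\rho,0)$. It follows that $q=1$ and $\V_j(K)=\V_{j+1}(K)=1$. Now \eqref{eq:logconc} gives $\V_k(K)\le1$ for all $k$, while \eqref{eq:chain} gives $\V_k(K)\ge1$ for $k\le j+1$. Thus, $\V_1(K)=\V_2(K)=1$, and $K$ is a ball of radius one.
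\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Balls give equality in \eqref{eq:main}. By homogeneity, it therefore suffices to show that, in the stated ranges of $j$,
\begin{equation}\label{eq:assume}
\ehz(K)=\pi\qquad\text{and}\qquad\V_j(K)\le1
\end{equation}
together imply that $K$ is a translate of $B$.

First, let $K=-K$ and $1\le j\le n/15$. Put $K'=K\cap4B$. Since $0\in K$, the point of $K/4$ nearest to $x\in\Sp$ has norm at most one, so that $\dist(x,K'/4)=\dist(x,K/4)$. By Lemmas~\ref{lem:circles} and~\ref{lem:volume}, the body $K'$ satisfies \eqref{eq:parallel} with $t=1/8$. Moreover, $\V_j(K')\le1$.

For $\rho=1/5$, we have $1-t+t\rho=9/10$. As $(9/10)^{30}<1/20$ and $N\ge30j$,
\begin{equation}\label{eq:twenty}
20^j\,(9/10)^N<1,
\end{equation}
and \eqref{eq:rho} follows. Suppose that $\V_{j+1}(K')<\V_j(K')/5$. Then $\V_k(K')\le4^j5^{j-k}$ for all $k$: for $k\le j$ this follows from $K'\subseteq4B$, and for $k>j$ from \eqref{eq:logconc}. Inserting these bounds into \eqref{eq:steiner} gives $1\le20^j(9/10)^N$, contrary to \eqref{eq:twenty}. Hence, Lemma~\ref{lem:single} applies to $K'$. By symmetry, $K'=B$, and therefore $K=B$.

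Turning to arbitrary bodies, let $\rho=b^2$, with $b$ from Theorem~\ref{thm:AMO}, and fix $\gamma$ such that
\[
0<\gamma<\min\left\{\frac13,\ \frac{2\gamma_0(1-\rho)}{5\log(1/\rho)}\right\}.
\]
We argue by induction on $j$, simultaneously for all $n\ge2$. Let $1\le j\le\gamma n/\log n$, and suppose that $K$ satisfies \eqref{eq:assume}. Since $\gamma<1/3$, we have $n\ge3$, $j\le n$, and
\[
j-1\le\frac{\gamma(n-1)}{\log(n-1)}.
\]

Let $u\in\Sp$ be the direction of a diameter of $K$, and let $E$ be the orthogonal complement of $\CC u$. By \eqref{eq:proj}, $\ehz(K|E)\ge\pi$. The induction hypothesis thus gives $V_{j-1}(K|E)\ge V_{j-1}(B^{N-2})$; for $j=1$, both sides equal one. By \eqref{eq:segment} and \eqref{eq:assume},
\[
\diam K\le\frac{j\,V_j(B^N)}{V_{j-1}(B^{N-2})}=\frac{2\pi(N-1)}{N-j}\,\frac{\kappa_{N-j-1}}{\kappa_{N-j}}\le\pi N.
\]
Here we used $\kappa_N/\kappa_{N-2}=2\pi/N$ and $\kappa_m\ge2\kappa_{m-1}/m$, the latter because $B^m$ contains a double cone over $B^{m-1}$.

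Consequently, $\log(N+\diam K)\le5\log n$, and Proposition~\ref{prop:A} shows that \eqref{eq:parallel} holds for $t=\gamma_0/(5\log n)$. By the choice of $\gamma$,
\[
(1-t+t\rho)^N\le e^{-Nt(1-\rho)}<\rho^j.
\]
Finally, by Theorem~\ref{thm:AMO}, \eqref{eq:logconc}, and \eqref{eq:assume}, the quotient $q=\V_{j+1}(K)/\V_j(K)$ satisfies $q\le1$ and
\[
\rho^n=b^N\le\V_N(K)\le q^{N-j}\le q^n.
\]
Thus, $q\ge\rho$, and $K$ is a translate of $B$ by Lemma~\ref{lem:single}.
\end{proof}

Corollary~\ref{cor:C} follows, since $n/\log n$ tends to infinity.

\section{Failure for High Orders}

It remains to prove Theorem~\ref{thm:D}. The bodies we use were considered by Haim-Kislev and Ostrover \cite{HKO}, who noted that they violate Viterbo's inequality by a factor exponential in the dimension. We add the observation that their inradius is bounded below independently of the dimension. We need the following two results.

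\begin{thm}[\cite{HKO}]\label{thm:pentagon}
Let $P_0\subseteq\R^4$ be the Lagrangian product of a regular pentagon inscribed in the unit circle and its rotation by a right angle. Then
\[
\ehz(P_0)=2\cos\tfrac\pi{10}\,\big(1+\cos\tfrac\pi5\big)\qquad\text{and}\qquad\frac{\ehz(P_0)^2}{2V_4(P_0)}=\frac{3+\sqrt5}5.
\]
\end{thm}

For $K\in\K^{2k}$ and $L\in\K^{2l}$, $k,l\ge1$, containing the origin in their interiors, the $2$-product $K\times_2L\in\K^{2k+2l}$ is defined in terms of gauge functions by
\[
\|(x,y)\|_{K\times_2L}^2=\|x\|_K^2+\|y\|_L^2.
\]
In the next statement, each volume is normalized by that of the unit ball of the ambient space.

\begin{thm}[{\cite[Prop.~1.5 and Sec.~2]{HKOp}}]\label{thm:product}
For $K$ and $L$ as above,
\[
\ehz(K\times_2L)=\min\{\ehz(K),\ehz(L)\},\qquad\V_{2k+2l}(K\times_2L)=\V_{2k}(K)\,\V_{2l}(L).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $P$ be the dilate of $P_0$ with $\ehz(P)=\pi$, and put $s=(3+\sqrt5)/5$. By Theorem~\ref{thm:pentagon}, $\V_4(P)=1/s$. Both pentagons have inradius $\cos\frac\pi5$. Hence, $P\supseteq rB^4$, where $r<1$ and
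\[
r^{-2}=\frac{\ehz(P_0)}{\pi\cos^2(\pi/5)}<\frac{3.45}{2.05}<1.3^2.
\]
As $s^6>1.047^6>1.3$, we have $1/r<s^6$.

Let $K\in\K^{2n}$ be the $2$-product of $m=\lfloor n/2\rfloor$ copies of $P$ and, if $n$ is odd, one copy of $B^2$. Then $K\supseteq rB$ and, by Theorem~\ref{thm:product}, $\ehz(K)=\pi$ and $\V_N(K)=s^{-m}$. Let $j=N-k$ with $0\le k\le n/12$, so that $6k\le m$. By the monotonicity of mixed volumes,
\[
\V_j(K)\le r^{-k}\,\V_N(K)\le r^{-m/6}s^{-m}<1.
\]
Thus, $K$ violates \eqref{eq:main} for every $j\ge23n/12$. For $n\ge12$, this range contains $j=2n-1$.
\end{proof}

\end{document}
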